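\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PSL}{\mathrm{L}}
\newcommand{\PSU}{\mathrm{U}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title[A short proof of the reduction theorem]{A short proof of the reduction theorem for nonsolvable finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonsolvable length of a finite group is the number of semisimple layers needed
to build it from solvable and semisimple normal sections. Fumagalli, Leinen and
Puglisi proved that a group of nonsolvable length $n$ has an $n$-rarefied subgroup.
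We give a short proof of their theorem. One inequality replaces the successive
reductions of the original argument, and the classification of maximal subgroups
in the infinite families of simple groups is no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

Call a finite group \emph{semisimple} if it is a direct product of nonabelian simple
groups, and call a normal series \emph{admissible} if all its factors are solvable or
semisimple. The \emph{nonsolvable length} $\lambda(G)$ of a finite group $G$ is the
least number of nonsolvable factors in an admissible series of $G$. For this
parameter and its uses, see \cite{KS}, \cite{DS} and \cite{FLP2}.

Fumagalli, Leinen and Puglisi \cite{FLP} reduced many questions about $\lambda$ to the
\emph{$n$-rarefied} groups (Definition \ref{rarefied}). In such a group the solvable
layers are Frattini subgroups of quotients, the semisimple layers are chief factors,
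and each nonabelian composition factor is $\PSL_3(3)$ or one of certain groups
$\PSL_2(q)$ and ${}^2B_2(q)$. The purpose of this note is to give a short proof of
their main result.

\begin{thm}[{\cite[Theorem 1.1]{FLP}}]\label{main}
A finite group of nonsolvable length $n\geq 1$ has an $n$-rarefied subgroup.
\end{thm}

Among its consequences are the bound for $\lambda(G)$ by the $2$-lengths of solvable
subgroups \cite{FLP} and the bound by the length of a shortest law \cite{FLP2}.

Say that $G$ is \emph{critical} if $\lambda(H)<\lambda(G)$ for all proper subgroups $H$.
Such groups occur as minimal counterexamples in \cite[Section 3]{FLP2}. We prove
Theorem \ref{main} in the following form, which is better suited to induction.

\begin{thm}\label{critical}
A critical group $G$ with $\lambda(G)=n\geq1$ is $n$-rarefied. Moreover, the top
factor $G/R_n(G)$ of its $RS$-series is a minimal simple group.
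\end{thm}

We keep one idea from \cite{FLP}: a simple factor is made smaller by passing to the
normalizer of a product of subgroups whose conjugacy classes are invariant under
automorphisms. There are two simplifications.

First, the minimal counterexample arguments of \cite[Section 4]{FLP} give way to a
single inequality, Lemma \ref{key}. Its proof is modelled on the way Khukhro and
Shumyatsky use the kernel of the action on the simple factors of the socle
\cite[Lemmas 2.1 and 3.2]{KS}.

Second, this inequality asks less of the simple groups. In \cite[Lemma 3.2]{FLP} the
invariant subgroups must be self-normalizing and of nonsolvable length one, and they
are found through the literature on maximal subgroups of classical and exceptional
groups. Here any proper nonsolvable subgroup with an invariant class will do. In
Lie type, such a subgroup can be read off from the Dynkin diagram or, as in
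\cite{FLP}, obtained from a subfield.

Like the original, the proof depends on the classification of finite simple groups.
No result of \cite{FLP} is used.

\section{Preliminaries}

All groups are finite, apart from the algebraic groups in Section 3. We write $R(G)$
for the solvable radical of $G$ and $\Phi(G)$ for its Frattini subgroup. The trivial
group counts as semisimple.

\begin{defi}
The \emph{$RS$-series} of $G$ is defined by $S_0(G)=1$ and, for $i\geq1$,
$$R_i(G)/S_{i-1}(G)=R(G/S_{i-1}(G)),\qquad S_i(G)/R_i(G)=\mathrm{soc}(G/R_i(G)).$$
\end{defi}

This is an admissible series of characteristic subgroups. The facts in the next lemma
are well known.

\begin{lemma}\label{basic}
Let $G$ be a group.
\begin{enumerate}
\item If $N\unlhd G$, then $\lambda(G/N)\leq\lambda(G)$, with equality if $N$ is solvable.
\item If $G$ is nonsolvable, then $\lambda(G/S_1(G))=\lambda(G)-1$. Hence the $RS$-series
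has exactly $\lambda(G)$ nonsolvable factors.
\item If $A,B\unlhd G$ and $A\cap B=1$, then $\lambda(G)=\max\{\lambda(G/A),\lambda(G/B)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Admissible series pass to quotients, and they lift through solvable normal subgroups.

(2) Let $Y/X$ be the lowest nonsolvable factor in an admissible series that attains
$\lambda(G)$. Then $X\leq R(G)$, so $YR(G)/R(G)$ is a semisimple normal subgroup of
$G/R(G)$. Thus $Y\leq S_1(G)$, and $\lambda(G/S_1(G))\leq\lambda(G/Y)\leq\lambda(G)-1$.
For the opposite inequality, continue $1\leq R_1(G)\leq S_1(G)$ by an optimal series of
$G/S_1(G)$.

(3) Let $m$ be the maximum. Take normal series $A=A_0\leq\dots\leq A_{2m+1}=G$ and
$B=B_0\leq\dots\leq B_{2m+1}=G$ whose factors are alternately solvable and semisimple,
starting with a solvable one. Each factor of the series $(A_i\cap B_i)$ is a subdirect
product of normal subgroups of $A_{i+1}/A_i$ and $B_{i+1}/B_i$. A subdirect product of
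two semisimple groups is semisimple, by Goursat's lemma. So the new factors alternate
in the same way, and $\lambda(G)\leq m$. Equality follows from (1).
\end{proof}

For the main lemma we need two standard theorems. By Wielandt's theorem, the socle of
a group normalizes every subnormal subgroup \cite[Theorem 2.6]{Isaacs}. By Schreier's
conjecture, a consequence of the classification, $\Out(S)$ is solvable for every
simple group $S$.

\begin{lemma}\label{key}
Let $G\neq1$ be a group with $R(G)=1$, and let $T=T_1\times\dots\times T_k$ be its socle,
with each $T_i$ simple. If $M\leq G$ and every $M\cap T_i$ is nonsolvable, then
$$\lambda(M)\geq\lambda(MT/T)+1.$$
\end{lemma}

\begin{proof}
Put $K=\bigcap_i N_G(T_i)$. The normal subgroup $C_G(T)$ meets the socle trivially, so
it is trivial. Hence $K/T$ embeds in $\prod_i\Out(T_i)$ and is solvable.

We claim that $S_1(M)\leq K$. Write $M_i=M\cap T_i$ and $R=R(M)$. Since
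$M_i\unlhd M\cap T\unlhd M$, Wielandt's theorem in $M/R$ shows that $S_1(M)$ normalizes
$M_iR$. Suppose that $x\in S_1(M)$ and $T_i^x=T_j$ with $j\neq i$. Then
$M_j=M_i^x\leq M_iR$. As $M_i$ and $M_j$ commute, we get $M_j'\leq[M_j,M_iR]\leq R$,
although $M_j$ is nonsolvable. This proves the claim.

So $S_1(M)T/T$ is a solvable normal subgroup of $MT/T$, and the quotient by it is an
image of $M/S_1(M)$. Lemma \ref{basic} now gives
$\lambda(MT/T)\leq\lambda(M/S_1(M))=\lambda(M)-1$.
\end{proof}

\section{A technical result on finite simple groups}

As in \cite{FLP}, let $\mathcal L$ consist of the simple groups among
$$\PSL_2(2^r),\quad \PSL_2(3^r),\quad \PSL_2(p^{2^a}),\quad \PSL_3(3),\quad {}^2B_2(2^s),$$
where $r$ is a prime, $p$ and $s$ are odd primes, and $a\geq0$. A subgroup $H$ of a
nonabelian simple group $S$ \emph{extends} if every automorphism of $S$ maps $H$ to an
$S$-conjugate of $H$. It is enough to check this on generators of $\Aut(S)$.

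\begin{lemma}\label{simple}
A nonabelian simple group $S\notin\mathcal L$ has a proper nonsolvable subgroup $H$ that
extends.
\end{lemma}

\begin{proof}
We go through the classification.

\medskip\noindent
\emph{Case $S$ alternating.}
As $\Alt(5)\simeq\PSL_2(4)$ and $\Alt(6)\simeq\PSL_2(9)$ lie in $\mathcal L$, we have
$S=\Alt(m)$ with $m\geq7$. Then $\Aut(S)=\Sym(m)$, and we take $H=\Alt(m-1)$.

\medskip\noindent
\emph{Case $S$ of Lie type, other than $\PSU_3(3)$ and ${}^2F_4(2)'$.}
We use the standard description in \cite[Sections 1.15 and 2.2]{GLS}. Write
$S=O^{p'}(\bG^F)$, where $\bG$ is an adjoint simple algebraic group of rank $l$ in
characteristic $p$, with maximal torus $\bT$ and root subgroups $X_\alpha$. Let $\varphi$
be the endomorphism $x_\alpha(t)\mapsto x_\alpha(t^p)$. A symmetry $\rho$ of the Dynkin
diagram gives a graph automorphism $\gamma_\rho$, which maps $X_{\pm\alpha}$ to
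$X_{\pm\rho\alpha}$ for each simple root $\alpha$. For $B_2$ and $F_4$ with $p=2$, and for
$G_2$ with $p=3$, there is also an endomorphism $\psi$ with $\psi^2=\varphi$, which
reverses the diagram in the same sense.

Put $q=p^f$. In the untwisted case $F=\varphi^f$. In the twisted case, either
$F=\varphi^f\gamma_\rho$ with $\rho\neq1$, or $F=\psi^f$ with $f$ odd. By Steinberg's theorem
\cite[Theorem 2.5.1]{GLS}, $\Aut(S)$ is generated by the automorphisms induced by
$$S,\qquad \bT^F,\qquad \varphi,\qquad \psi\ \text{ (if it exists)},\qquad
\text{the }\gamma_\rho\ \text{ (if $S$ is untwisted)}.$$
All of these maps commute with $F$.

In (a)--(c) below we choose an $F$-stable set $J$ of roots and take
$$H=H_J=O^{p'}\bigl(\langle X_\alpha,X_{-\alpha}\mid\alpha\in J\rangle^F\bigr)\leq S.$$
Its type shows that $H_J$ is nonsolvable and has smaller order than $S$. Since $\bT^F$ and
$\varphi$ preserve every root subgroup, they normalize $H_J$. So only $\psi$ and the
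$\gamma_\rho$ have to be considered.

\smallskip
(a) \emph{$S$ is untwisted and $l\geq3$.}
If the diagram has a double edge, let $J$ consist of its two nodes. Then $H_J$ has type
$B_2(q)$, which is nonsolvable even for $q=2$. The diagram has no nontrivial symmetry,
and $\psi$ preserves $J$ if it exists.

Otherwise let $J$ consist of the two nodes of any edge. Then $H_J$ has type $A_2(q)$, and
$\gamma_\rho$ maps it to $H_{\rho J}$. Two edges with a common node form a subdiagram $A_3$,
and the longest element of its Weyl group interchanges them up to sign. The diagram is
connected and the Weyl group has representatives in $S$, so all edges give
$S$-conjugate subgroups. Thus $H_J$ extends.

\smallskip
(b) \emph{$S$ is twisted and $l\geq3$.}
Let $J$ be the set of end nodes moved by $F$. They are pairwise nonadjacent and form one
$F$-orbit. Hence $H_J$ has type $A_1(q^2)$ for ${}^2A_l$, ${}^2D_l$ and ${}^2E_6$, type
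$A_1(q^3)$ for ${}^3D_4$, and type $A_1(q)$ with $q\geq8$ for ${}^2F_4$. In the last case
$\psi$ preserves $J$.

\smallskip
(c) \emph{$l=2$ and $\psi$ does not exist.}
The simple groups of this kind with $q\leq3$ are $\PSL_3(2)\simeq\PSL_2(7)$ and $\PSL_3(3)$,
which lie in $\mathcal L$, the excluded group $\PSU_3(3)$, and $B_2(3)\simeq\PSU_4(2)$,
which falls under (b). So let $q\geq4$, and let $J$ consist of the highest root. Every
symmetry of the diagram fixes this root, and $H_J$ has type $A_1(q)$.

\smallskip
(d) \emph{$l=2$ and $\psi$ exists.}
Here $S=\bG^F$ and $\Aut(S)=S\langle\psi\rangle$, so the fixed points of any power of $\psi$
form a subgroup that extends. We take the following proper subgroups.
\begin{itemize}
\item For $B_2(2^f)$, where $f\geq2$, take $\bG^{\psi^2}=B_2(2)\simeq\Sym(6)$.
\item For $G_2(3^f)$, and for ${}^2G_2(3^f)$ with $f\geq3$, take
$\bG^{\psi}={}^2G_2(3)\simeq\PSL_2(8){:}3$.
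\item For ${}^2B_2(2^f)$, where $f$ is odd and composite, take $\bG^{\psi^e}={}^2B_2(2^e)$
with $e$ a prime divisor of $f$.
\end{itemize}

\smallskip
(e) \emph{$l=1$, so that $S=\PSL_2(p^f)$.}
If $p=2$, or if $p=3$ and $f$ is odd, then $f$ is composite, and we let $e$ be a prime
divisor of $f$. Otherwise $f$ is not a power of $2$, and we let $e$ be its $2$-part.
In both cases $4\leq p^e<q$, and $f/e$ is odd if $p$ is odd. The proper nonsolvable
subgroup $H=\PSL_2(p^e)$ is normalized by $\varphi$ and by $\PGL_2(p^e)$. A nonsquare
remains a nonsquare in a field extension of odd degree, so $\PGL_2(q)=S\,\PGL_2(p^e)$.
As $\Aut(S)=\PGL_2(q)\langle\varphi\rangle$, the subgroup $H$ extends.

\medskip\noindent
\emph{Case $S$ sporadic, $\PSU_3(3)$ or ${}^2F_4(2)'$.}
If $\Out(S)=1$, every subgroup extends. A proper nonsolvable subgroup exists because
every minimal simple group is $\PSL_3(3)$ or of the form $\PSL_2(q)$ or ${}^2B_2(q)$
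\cite[Corollary 1]{Thompson}.

The remaining fourteen groups have $|\Out(S)|=2$. For each of them the Atlas
\cite{Atlas} lists a subgroup $H.2$ of $S.2$ that meets $S$ in the subgroup $H$ shown
below, so $H$ extends. Many of these choices also appear in \cite[Table 1]{FLP}.
$$
\begin{array}{|l|l||l|l||l|l|}
\hline
S & H & S & H & S & H\\
\hline
\PSU_3(3) & \PSL_2(7) & J_3 & \PSL_2(17) & O'N & J_1\\
{}^2F_4(2)' & \PSL_2(25) & HS & M_{22} & HN & \Alt(12)\\
M_{12} & \PSL_2(11) & McL & \PSU_4(3) & Fi_{22} & 2.\PSU_6(2)\\
M_{22} & \PSL_3(4) & Suz & G_2(4) & Fi_{24}' & Fi_{23}\\
J_2 & \PSU_3(3) & He & \mathrm{Sp}_4(4){:}2 & & \\
\hline
\end{array}
$$
This covers all cases.
\end{proof}

\section{$n$-rarefied subgroups}

\begin{defi}[{\cite[Definition 4.1]{FLP}}]\label{rarefied}
A group $G$ with $\lambda(G)=n\geq1$ is \emph{$n$-rarefied} if, for $1\leq i\leq n$,
\begin{enumerate}
\item $G/R_i(G)$ has $S_i(G)/R_i(G)$ as its only minimal normal subgroup;
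\item the simple factors of $S_i(G)/R_i(G)$ belong to $\mathcal L$;
\item $R_i(G)/S_{i-1}(G)=\Phi(G/S_{i-1}(G))$.
\end{enumerate}
\end{defi}

It suffices to examine the bottom layer of a critical group, because criticality passes
to the quotient by that layer. Note that the only solvable critical group is the
trivial one.

\begin{prop}\label{layer}
Let $G$ be a nonsolvable critical group. Then conditions {\rm(1)--(3)} of Definition
\ref{rarefied} hold for $i=1$, and $G/S_1(G)$ is critical.
\end{prop}

\begin{proof}
Let $n=\lambda(G)$. We first observe that
\begin{equation}\tag{$*$}
\text{if $N\unlhd G$ and $\lambda(G/N)=n$, then $N\leq\Phi(G)$.}
\end{equation}
Indeed, a maximal subgroup not containing $N$ would map onto $G/N$, and so would have
length at least $n$.

Applying $(*)$ to $R(G)$ gives $R(G)=\Phi(G)$, since $\Phi(G)$ is nilpotent. This is
condition (3). The other assertions concern only $G/R(G)$, which is critical by Lemma
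\ref{basic}(1). So we may assume that $R(G)=\Phi(G)=1$. Write
$T=S_1(G)=T_1\times\dots\times T_k$ with each $T_i$ simple.

If $G$ had two distinct minimal normal subgroups, the quotient by one of them would have
length $n$ by Lemma \ref{basic}(3), contrary to $(*)$. So $T$ is the only minimal normal
subgroup, which is condition (1).

If $T\leq M<G$, Lemma \ref{key} gives
$$\lambda(M/T)\leq\lambda(M)-1<n-1=\lambda(G/T).$$
Hence $G/T$ is critical.

Finally, suppose that the isomorphic groups $T_i$ are not in $\mathcal L$, and choose
$H<T_1$ as in Lemma \ref{simple}. Since $H$ extends, its images under all isomorphisms
$T_1\to T_i$ form a single conjugacy class $\mathcal C_i$ of subgroups of $T_i$. So $G$
permutes the products $D=H_1\times\dots\times H_k$ with $H_i\in\mathcal C_i$, and $T$
permutes them transitively. Fix one such $D$ and put $M=N_G(D)$. Then $MT=G$ by the
Frattini argument, and $M\cap T_i\geq H_i$ is nonsolvable for each $i$. Lemma \ref{key}
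yields $\lambda(M)\geq\lambda(G/T)+1=n$, so $M=G$. Now $D\unlhd G$ and $1<D<T$, which
contradicts the minimality of $T$. This proves condition (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
By Proposition \ref{layer}, Lemma \ref{basic}(2) and induction, $G/S_i(G)$ is critical of
length $n-i$ for $0\leq i\leq n$. Applying Proposition \ref{layer} to $G/S_{i-1}(G)$ gives
conditions (1)--(3) for each $i$ with $1\leq i\leq n$, so $G$ is $n$-rarefied.

The group $G/S_n(G)$ is critical and solvable, hence trivial. So $G/R_n(G)$ is simple by
condition (1). It is critical of length one by Lemma \ref{basic}(1), so all its proper
subgroups are solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda(G)=n$, and choose a subgroup $H\leq G$ minimal subject to $\lambda(H)\geq n$.
Then $H$ is critical. Since $\lambda$ can increase on passing to a subgroup, we must
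still check that $\lambda(H)=n$. Let $N$ be a maximal normal subgroup of $H$. The
$RS$-series of $N$, followed by $H$, is an admissible series of $H$. Therefore
$\lambda(H)\leq\lambda(N)+1\leq n$, and $H$ is $n$-rarefied by Theorem \ref{critical}.
\end{proof}

\end{document}
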